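# The Dispersion of Asynchronous Capacity per Unit Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandar, Tchamkerten, and Tse determined, up to $o(B)$, the minimum cost of reliably sending $B$ units of information that arrive at a time unknown to the receiver. We determine the next term, of order $\sqrt B$, at every error probability and every asynchronism exponent. When all symbols have positive cost, this term is governed by a bivariate Gaussian, and under a nondegeneracy condition the remainder is $O(\log B)$. When idling is free, and for the Gaussian channel, we find the minimum cost up to an additive constant. The second-order results extend to exponential delays and non-uniform arrival times. They also give the second-order term of asynchronous capacity above the critical asynchronism level, which differs from a formula stated earlier in the literature.

## I. Introduction

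A sensor that reports at unpredictable times pays both to convey its report and to make the receiver notice it. Chandar, Tchamkerten, and Tse [1] quantified the total in the framework of capacity per unit cost [2]. In their model, $B$ nats arrive at a time uniform over $A=e^{\beta B}$ slots and must be decoded with a delay subexponential in $B$. Their main theorem gives the largest number of nats per unit cost as

$$
\boldsymbol C(\beta)=\max_X\min\left\{\frac{I(X;Y)}{\mathbb E[k(X)]},\ \frac{I(X;Y)+D(Y\|Y_\star)}{(1+\beta)\,\mathbb E[k(X)]}\right\},\tag{1}
$$

where $k$ is the cost function and $Y_\star$ is the output when the transmitter is idle. If idling is free, the minimum cost is $(B+\log A)k_{\rm sync}+o(B)$, where $k_{\rm sync}$ is the synchronous cost per nat.

What does it cost to meet a prescribed error probability $\varepsilon$? Formula (1) does not say, and neither do its extensions to receivers that sample sparsely [3], [4]. More is known when every symbol costs one. Polyanskiy [5] proved a strong converse. He also showed that below a critical asynchronism level, where capacity equals synchronous capacity, the dispersion is the synchronous one. Above that level, the preprint of Li and Tchamkerten [6] states a normal approximation with a scalar dispersion, while the abstract of its journal version states only the order $\Theta(\sqrt n)$. For the related problem of detecting and decoding a packet in one known frame, there are error exponents [7] and non-asymptotic bounds [8].

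Our main result is that, for positive costs, the minimum cost is

$$
B/\boldsymbol C(\beta)+\kappa\sqrt B+o(\sqrt B),
$$

with a single-letter expression for $\kappa$. The sent codeword must stand out both from the other codewords and from the long stretch of noise before it. When both terms of (1) bind, each requirement fails with non-vanishing probability, and $\kappa$ depends on the joint law of two log-likelihood ratios. For this reason the scalar formula of [6] fails already for the binary symmetric channel.

When idling is free we obtain the cost up to $O(1)$. For the Gaussian channel with delay $d$, the minimum energy is

$$
N_0\big(T+\sqrt{2T}\,\Phi^{-1}(1-\varepsilon)\big)+O(1),\qquad T=B+\log(A/d),
$$

where $\Phi$ is the standard normal distribution function. This exceeds the energy needed to send $T$ nats synchronously [9] by $\frac{N_0}{2}\log T+O(1)$. Thus the equivalence between timing uncertainty and extra data, found in [1] at first order, persists at second order and breaks at third order.

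The expansions rest on non-asymptotic bounds that hold for every arrival distribution. The methods behind these bounds, threshold decoding and change of measure, are classical [10], [11]. Using the delay to wait, and to signal through timing, is due to [1]. Multivariate Gaussian quantile sets appear in the network problems of Tan and Kosut [12].

## II. Model and Performance Criterion

The channel is memoryless, with finite input alphabet $\mathcal X\cup\{\star\}$, finite output alphabet, and output law $Q_x$ under input $x$. The idle symbol $\star$ may or may not belong to $\mathcal X$. We assume that the laws $Q_x$, $x\in\mathcal X$, are not all equal, and that

$$D_x\triangleq D(Q_x\|Q_\star)<\infty\quad\text{for all }x.$$

(If some $D_x$ is infinite, (1) does not depend on $\beta$. We do not treat that case.) Logarithms are natural. We consider two kinds of cost function:

- *Positive costs:* $k(x)>0$ for all $x\in\mathcal X$.
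- *Free idling:* $\star\in\mathcal X$, $k(\star)=0$, and all other costs are positive.

There are $M=e^B$ messages. Message $m$ arrives at a time $\nu\in\{1,2,\dots\}$ that is independent of $m$ and has law $p$. Its codeword $c^n(m)\in\mathcal X^n$ is sent starting at a time $\sigma(\nu,m)\ge\nu$. At all other times the input is $\star$. The decoder consists of a possibly randomized stopping time $\tau$ of the outputs and a decision $\phi$ made at that time. We write $\mathbb P_{m,t}$ for probability given message $m$ and $\nu=t$, and $\mathbb P_\star$ for probability when the input is always $\star$.

**Definition 1 (Error Probability).** The error probability of a code at delay $d$ is
$$
\mathbb P(\mathcal E)=\max_m\sum_t p(t)\,\mathbb P_{m,t}(\phi\ne m\ \text{ or }\ \tau>t+d-1).
$$

**Definition 2 (Minimum Cost).** For $\varepsilon\in(0,1)$, $K^*$ is the infimum of $\max_m\sum_i k(c_i(m))$ over all codes, of any length, with $\mathbb P(\mathcal E)\le\varepsilon$.

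As in [6], wrong and late decisions form a single error event. When $\varepsilon\to0$ this agrees with the criterion of [1]. For $\nu$ uniform on $\{1,\dots,A\}$, [1] also requires $\sigma\le A$ and $\tau\le A+n-1$. Our converses cover such codes. Our constructions meet these requirements if they give up the last $d$ arrival times, which adds at most $d/A$ to the error probability. When $A/d$ is exponentially large, this changes none of the expansions.

**Definition 3 (Timing Uncertainty).** The timing uncertainty of $t$ at delay $d$ is
$$h(t)=-\log\mathbb P(|\nu-t|<d).$$

For uniform arrivals, $h(\nu)$ is within $\log2$ of $\log^+(A/d)$, where $\log^+=\max\{\log,0\}$.

Throughout, $\varepsilon$ is fixed, $\zeta=\Phi^{-1}(1-\varepsilon)$, and $B\to\infty$. The constant $c_0$ is sufficiently large, depending on the channel, the costs, and the exponents in each statement. Vector inequalities are componentwise, and $\mathbf 1=(1,1)$.

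## III. Results

A *composition* is a vector $u\in\mathbb R_+^{\mathcal X}$ of symbol counts, not necessarily integers. Put $|u|=\sum_xu_x$, $q_u=\sum_xu_xQ_x/|u|$, and

$$
k(u)=\sum_xu_xk(x),\qquad I(u)=\sum_xu_xD(Q_x\|q_u),\qquad D(u)=\sum_xu_xD_x,
$$

$$
V(u)=\sum_xu_x\operatorname{Cov}_{Y\sim Q_x}\left(\log\frac{Q_x(Y)}{q_u(Y)},\ \log\frac{Q_x(Y)}{Q_\star(Y)}\right).
$$

Here $V(u)$ is a $2\times2$ covariance matrix. Consider the convex program

$$
F(a,b)=\min\{k(u):I(u)\ge a,\ D(u)\ge b\}.
$$

Formula (1) reads $1/\boldsymbol C(\beta)=F(1,1+\beta)$. Let $U$ be the set of minimizers, and let

$$
\Lambda=\{(\lambda,\mu)\ge0:\ \lambda I+\mu D\le k\text{ on }\mathbb R_+^{\mathcal X},\ \ \lambda a+\mu b=F(a,b)\}
$$

be the set of Lagrange multipliers. With $Z_u\sim\mathcal N(0,V(u))$, define

$$
S(u)=\{z\in\mathbb R^2:\mathbb P(Z_u\le z)\ge1-\varepsilon\},\qquad f(z)=\max_{(\lambda,\mu)\in\Lambda}(\lambda z_1+\mu z_2),
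$$

$$
\kappa(a,b)=\inf_{u\in U}\ \inf_{z\in S(u)}f(z).\tag{2}
$$

**Theorem 1 (Minimum Cost: Positive Costs).** *Assume positive costs. Let $\nu$ be uniform on $\{1,\dots,\lceil e^{\beta B}\rceil\}$ with $\beta\ge0$. If $d\ge c_0B$ and $\log d=o(\sqrt B)$, then*

$$
K^*=\frac{B}{\boldsymbol C(\beta)}+\kappa(1,1+\beta)\sqrt B+o(\sqrt B).
$$

*The remainder is $O(\log B)$ if, in addition, $\log d=O(\log B)$, $V(u)$ is nonsingular for all $u\in U$, and*

$$
(1+\beta)\boldsymbol C(\beta)<\max_xD_x/k(x).\tag{3}
$$

The coordinates of $z$ in (2) are safety margins against wrong decoding and against noise. The multipliers are the prices of these margins, and $\kappa$ is the price of the cheapest pair that suffices with probability $1-\varepsilon$. The first claim needs neither uniqueness of the optimizers nor nonsingularity. Condition (3) says that the first term of (1) cannot be dropped. It holds, for instance, whenever a single symbol maximizes $D_x/k(x)$.

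Under free idling, $k_{\rm sync}=\min_{x\ne\star}k(x)/D_x$ [2]. Call the minimizing symbols *efficient*. Let $v_x$ be the variance of $\log(Q_x/Q_\star)$ under $Q_x$. Let $W$ be the minimum of $v_x/D_x$ over efficient symbols if $\varepsilon\le1/2$, and the maximum otherwise.

**Theorem 2 (Minimum Cost: Free Idling).** *Assume free idling. Let $\nu$ be uniform on $\{1,\dots,A\}$, let $d\ge c_0B$, and suppose $\frac1B\log(A/d)\to\gamma\in(0,\infty)$. Then, with $T=B+\log(A/d)$,*

$$
K^*=k_{\rm sync}\big(T+\zeta\sqrt{WT}\big)+O(1).
$$

**Theorem 3 (Minimum Energy: Gaussian Channel).** *Consider the Gaussian channel with noise variance $N_0/2$, $k(x)=x^2$, and $\star=0$. With $\nu$, $d$, and $T$ as in Theorem 2,*

$$
K^*=N_0\big(T+\zeta\sqrt{2T}\big)+O(1).
$$

By [9], sending $T$ nats synchronously takes energy $N_0(T+\zeta\sqrt{2T}-\frac12\log T)+O(1)$. The gap has a simple explanation. A synchronous decoder compares all candidates and picks the best. A sequential decoder must judge each candidate before seeing most of the later ones, and every false alarm forfeits all later arrivals.

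The next result covers long delays and non-uniform arrivals. It refines Theorems 4 and 5 of [1].

**Theorem 4 (Minimum Cost: Exponential Delay and Non-uniform Arrival Time).** *Let $d\ge c_0B$ and $\log d=\delta B+o(\sqrt B)$, with $\delta\ge0$. Suppose that $(h(\nu)-\gamma B)/\sqrt B$ converges in law to $\mathcal N(\gamma',w)$, where $\gamma,w\ge0$.*

*(a) For positive costs, with $a=\max\{1-\delta,0\}$ and $b=1+\gamma$,*
$$
K^*=BF(a,b)+\kappa(a,b)\sqrt B+o(\sqrt B),
$$
*where (2) is now computed with $Z_u\sim\mathcal N\big((0,\gamma'),V(u)+\operatorname{diag}(0,w)\big)$.*

*(b) For free idling and $\gamma>0$,*
$$
K^*=k_{\rm sync}\Big[(1+\gamma)B+\Big(\gamma'+\zeta\sqrt{(1+\gamma)W+w}\Big)\sqrt B\Big]+o(\sqrt B).
$$

Since $K^*$ is nonincreasing in $d$, letting $\delta\downarrow0$ gives the strong converse for (1) under every subexponential delay.

We have $h(t)\le-\log p(t)$ and $\mathbb E[e^{-h(\nu)}/p(\nu)]\le2d$. So if $\delta=0$, we may replace $h(\nu)$ by $-\log p(\nu)$. The fluctuations of this self-information then add to those of the channel, as in joint source-channel coding [13].

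We now state the non-asymptotic bounds. Let $x^n$ have composition $u$, and put

$$
i(x^n;y^n)=\sum_j\log\frac{Q_{x_j}(y_j)}{q_u(y_j)},\qquad L(x^n;y^n)=\sum_j\log\frac{Q_{x_j}(y_j)}{Q_\star(y_j)}.
$$

Both are $-\infty$ if a numerator vanishes. Let $(i_u,L_u)$ be their values when $y^n$ is the random output of $x^n$. This pair has mean $(I(u),D(u))$ and covariance $V(u)$. Taking it independent of $\nu$, and with $\ell=\log^+(M/d)$, set

$$
\Pi(u;y_1,y_2)=\mathbb P\big(i_u\ge\ell+y_1,\ \ L_u\ge B+h(\nu)+y_2\big).
$$

**Theorem 5 (Non-asymptotic Bounds: Arbitrary Arrival Time).** *Fix any $p,M,d,n$ and $\omega>0$. Let $\Delta=(|\mathcal X|+2)\log(n+1)+2\omega$.*

*(a) If $u$ is an integer composition with $|u|=n\le d$, there is a code whose codewords have composition $u$ and which satisfies*
$$1-\mathbb P(\mathcal E)\ge\Pi(u;\Delta,\Delta)-12e^{-\omega}.$$

*(b) Every code of length $n$ has a codeword whose composition $u$ satisfies*
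$$1-\mathbb P(\mathcal E)\le\Pi(u;-\Delta,-\omega)+2e^{-\omega}+1/M.$$

### Asynchronous Capacity

Take $k\equiv1$, and let $\nu$ be uniform over $\lceil e^{\alpha n}\rceil$ slots, where $0\le\alpha<\max_xD_x$. The capacity is [1]
$$C(\alpha)=\max_{|u|=1}\min\{I(u),D(u)-\alpha\}>0.$$
Evaluate $U$ and $\Lambda$ at $(a,b)=(C(\alpha),C(\alpha)+\alpha)$. There $F=1$, so $U$ is the set of optimal input distributions.

**Corollary.** *If $d\ge n$ and $\log d=o(\sqrt n)$, the largest size $M^*$ of a length-$n$ code with $\mathbb P(\mathcal E)\le\varepsilon$ satisfies*

$$
\log M^*=nC(\alpha)-y^*\sqrt n+o(\sqrt n),\qquad y^*=\inf_{u\in U}\ \inf_{z\in S(u)}\ \max_{(\lambda,\mu)\in\Lambda}\frac{\lambda z_1+\mu z_2}{\lambda+\mu}.
$$

When $\mu=0$ on $\Lambda$, this is a scalar normal approximation, as in [5]. For a unique optimizer $u$, Theorem 4 of the preprint [6] gives the coefficient $\zeta\sqrt{V_{11}(u)}$ at all asynchronism levels. The following example shows that this is not achievable in general.

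Take the binary symmetric channel with crossover probability $e_0<1/2$ and $\star=0$. Let $\alpha$ exceed the critical level $D(\mathrm{Ber}(1/2)\|\mathrm{Ber}(e_0))$. The unique optimal input is $\mathrm{Ber}(\pi)$, whose output $\mathrm{Ber}(q)$ satisfies $q\in(1/2,1-e_0)$ and $D(\mathrm{Ber}(q)\|\mathrm{Ber}(e_0))=\alpha$. Put $s_0=\log\frac{1-e_0}{e_0}$ and $s_1=\log\frac q{1-q}\in(0,s_0)$. Stationarity in $\pi$ gives $\lambda:\mu=s_0:s_1$, and

$$
V(u)=e_0(1-e_0)\big[\pi g_1g_1^{\mathsf T}+(1-\pi)g_0g_0^{\mathsf T}\big],\qquad g_1=\binom{s_0-s_1}{2s_0},\quad g_0=\binom{s_0+s_1}{0}.
$$

This matrix is nonsingular, and $(\lambda Z_{u,1}+\mu Z_{u,2})/(\lambda+\mu)$ has variance $V_0=e_0(1-e_0)s_0^2$. The infimum defining $y^*$ is attained, and a quadrant has strictly smaller probability than a half-plane containing it. Hence $y^*>\zeta\sqrt{V_0}$.

On the other hand, $2\pi-1=\tanh(s_1/2)/\tanh(s_0/2)\ge s_1/s_0$ by concavity of $\tanh$, so
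$$V_{11}(u)=e_0(1-e_0)\big[s_0^2+s_1^2-2(2\pi-1)s_0s_1\big]<V_0.$$
Thus $y^*>\zeta\sqrt{V_{11}(u)}$ for every $\varepsilon\le1/2$. The decoder in [6] must stop exactly at time $\nu+n-1$. That requirement is stricter than ours, so our converse applies to it.

## IV. Proofs of Results

We use the following standard results.

**Fact 1** [14]. There are at most $(n+1)^{|\mathcal X|}$ integer compositions with $|u|=n$. An i.i.d. sequence with law $u/n$ has composition $u$ with probability at least $(n+1)^{-|\mathcal X|}$.

**Fact 2** (Berry–Esseen bound [15]). Let $X_j$ be independent centered vectors in $\mathbb R$ or $\mathbb R^2$ whose sum has nonsingular covariance $\Sigma$. On convex sets, the law of the sum differs from $\mathcal N(0,\Sigma)$ by at most an absolute constant times $\sum_j\mathbb E\|\Sigma^{-1/2}X_j\|^3$.

**Fact 3** (Hoffman's bound [16]). For each matrix $G$ there is a constant $c$ such that the distance from any $u$ to any nonempty polyhedron $\{v:Gv\le g\}$ is at most $c\|(Gu-g)^+\|$.

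**Fact 4** [17, Theorem 23.4]. The subdifferential of a finite convex function on $\mathbb R^2$ is nonempty and compact, and its support function is the directional derivative.

The function $I$ is concave, positively homogeneous, and nonnegative, hence nondecreasing. It follows that $F$ is finite, convex, and positively homogeneous. The linear functions below $F$ are exactly the pairs $(\lambda,\mu)\ge0$ with $\lambda I+\mu D\le k$. Therefore $\Lambda=\partial F(a,b)$, and $f$ is the directional derivative of $F$ at $(a,b)$. Also, $f$ is Lipschitz and nondecreasing. The sets $S(u)$, $u\in U$, are uniformly bounded below, so $\kappa$ is finite.

### Achievability of Theorem 5

We first prove a bound with arbitrary thresholds.

**Lemma 1.** *Let $u$ be an integer composition with $|u|=n\le d$, and put $r=d-n+1$. Let $\sigma_j$ be the least $s\ge\nu$ with $s\equiv j\pmod r$. For any $\theta_0\in\mathbb R$ and $\theta(s)\in(-\infty,\infty]$, some code of composition $u$ has*

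$$
\begin{aligned}
\mathbb P(\mathcal E)\le{}&\max_j\mathbb P\big(i_u<\theta_0\text{ or }L_u<\theta(\sigma_j)\big)+4M\max_j\sum_{s\equiv j}\mathbb P_\star\big(L\ge\theta(s)\big)\\
&+2n\lceil2M/r\rceil(n+1)^{|\mathcal X|}e^{-\theta_0}.
\end{aligned}\tag{4}
$$

*In the second term, $L$ is evaluated on a word of composition $u$ and $n$ noise outputs.*

*Proof.* Draw $2M$ codewords independently and uniformly among the words of composition $u$. Message $m$ is sent at time $\sigma=\sigma_{m\bmod r}$. Say that $m'$ *passes at $s$* if $s\equiv m'\pmod r$ and its codeword has $i\ge\theta_0$ and $L\ge\theta(s)$ against $Y_s^{s+n-1}$. The decoder stops at the end of the first window in which some message passes, and declares such a message.

Suppose that $m$ passes at $\sigma$ and no other message passes at any $s\le\sigma$. Then the decision is correct and $\tau\le\sigma+n-1\le\nu+d-1$. For every codebook, the probability that $m$ does not pass at $\sigma$ is at most the first term of (4).

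A wrong codeword is independent of the outputs. Windows with $s\le\sigma-n$ contain only noise, so the probability that a wrong message passes in one of them is at most half the second term.

In each of the $n$ remaining windows, at most $\lceil2M/r\rceil$ messages are tested. For fixed $y^n$ and $X^n$ i.i.d. with law $u/n$, we have $\mathbb E\,e^{i(X^n;y^n)}\le1$. By Markov's inequality and Fact 1, each wrong message passes with probability at most $(n+1)^{|\mathcal X|}e^{-\theta_0}$. This gives half the third term.

Choose a codebook for which the probability of a wrong pass, averaged over messages, is at most its mean. Keep the $M$ messages for which this probability is smallest, with their residues unchanged. For each of them the probability is at most twice the mean. ∎

To prove Theorem 5(a), let $g(s)=-\log\mathbb P(s-r<\nu\le s)$, and take
$$\theta_0=\ell+\Delta,\qquad\theta(s)=B+g(s)+\omega.$$
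Since $\mathbb P_\star(L\ge\theta)\le e^{-\theta}$ and $\sum_{s\equiv j}e^{-g(s)}=1$, the second term of (4) is at most $4e^{-\omega}$. Since $d/r\le n$, we have $\lceil2M/r\rceil\le3ne^\ell$, so the third term is at most $6e^{-\omega}$.

It remains to compare $g$ with $h$. Let $J$ range over the intervals $(s-r,s]$, $s\equiv j$, that have positive probability. Then

$$
\mathbb E\,e^{g(\sigma_j)-h(\nu)}=\sum_J\sum_{t\in J}\frac{p(t)}{p(J)}\,\mathbb P(|\nu-t|<d)\le\sum_J\mathbb P\big(\operatorname{dist}(\nu,J)<d\big)\le\frac{2d}r+2\le2(n+1).
$$

By Markov's inequality, $\theta(\sigma_j)\le B+h(\nu)+\Delta$ except with probability $2e^{-\omega}$. Adding the three contributions proves the claim. ∎

### Achievability of Theorems 1 and 4(a)

The first claim of Theorem 1 is Theorem 4(a) with $\gamma=\beta$ and $\delta=\gamma'=w=0$. Write $F=F(a,b)$ and $\kappa=\kappa(a,b)$. We need two observations.

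First, let $Bu_B$ be integer compositions with $u_B\to u\ne0$, and put
$$z_B=\sqrt B\,\big(I(u_B)-a,\ D(u_B)-b\big).$$
For $y_1,y_2=O(\log B)$,

$$
\Pi(Bu_B;y_1,y_2)=\mathbb P\big(Z^B\le z_B+o(1)\big),\qquad Z^B\to Z_u\text{ in law},\tag{5}
$$

where
$$Z^B=B^{-1/2}\big(BI(u_B)-i_{Bu_B},\ \ BD(u_B)-L_{Bu_B}+h(\nu)-\gamma B\big).$$
The equality holds because $\ell=aB+o(\sqrt B)$. For the convergence, note that
$$\log Q_x(y)\le\log\frac{Q_x(y)}{q_{u_B}(y)}\le\log\frac{|u_B|}{u_{B,x}}.$$
Hence a symbol with $u_{B,x}\to0$ contributes $o(1)$ to $V(u_B)$, so that $V(u_B)\to V(u)$. Moreover, all summands are $O(\log B)$. Lindeberg's theorem and the independence of $\nu$ give (5).

Second, for $z\in(-\infty,\infty]^2$ and $\eta>0$,

$$
\mathbb P(Z_u\le z)\ge1-\varepsilon\quad\Longrightarrow\quad\mathbb P(Z_u<z+\eta\mathbf 1)>1-\varepsilon.\tag{6}
$$

This is trivial if both $z_j$ are infinite. Otherwise, the maximum of $Z_{u,j}-z_j$ over the finite coordinates has an interval as its support, even if $Z_u$ is degenerate. This interval meets $(-\infty,0]$. So the maximum is either almost surely nonpositive or has positive mass in $(0,\eta)$.

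Now fix $u\in U$, $z\in S(u)$, and $\eta>0$, and put $z'=z+\eta\mathbf 1$. By Fact 4 there is $\rho>0$ with
$$F\big((a,b)+\rho z'\big)\le F+\rho\big(f(z')+\eta\big).$$
Let $u'$ attain the left side, and set $u_B=u+(u'-u)/(\rho\sqrt B)$. By concavity of $I$, for large $B$,
$$z_B\ge z',\qquad Bk(u_B)\le BF+\big(f(z')+\eta\big)\sqrt B.$$
Rounding $Bu_B$ up preserves the first inequality and adds $O(1)$ to the cost.

The length is $O(B)$, hence at most $d$. This is the only use of $d\ge c_0B$. By Theorem 5(a) with $\omega=\log B$, together with (5) and (6), the error probability is eventually below $\varepsilon$. Let $\eta\to0$ and optimize over $u$ and $z$. ∎

### Converse of Theorem 5

Let $G_{m,t}=\{\phi=m,\ t\le\tau\le t+d-1\}$. Call $(m,t)$ *active* if $\sigma(t,m)\le t+d-1$. We bound the probability of success averaged over $m$ and $\nu$.

The event $\{\phi=m,\tau<t\}$ has the same probability under $\mathbb P_{m,t}$ as under $\mathbb P_\star$. For an inactive pair, so does the entire event of success. For each $t$ these events are disjoint in $m$, so together they contribute at most $1/M$.

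For active pairs, let $i$ and $L$ be the statistics of the sent codeword in its true window. We cover $G_{m,t}$ by three parts.

*The part where $i<\ell-\Delta$.* Let $R_{s,u}$ be the law under which the outputs are i.i.d. $q_u$ on $[s,s+n-1]$ and noise elsewhere. If $c^n(m)$ has composition $u$ and starts at $s$, a change of measure bounds this part by $e^{\ell-\Delta}R_{s,u}(G_{m,t})$. For fixed $t$, the number of pairs $(s,u)$ in use is at most
$$\min\{M,d(n+1)^{|\mathcal X|}\}\le Me^{-\ell}(n+1)^{|\mathcal X|}.$$
For each pair, $\sum_mR_{s,u}(G_{m,t})\le1$. The contribution is thus at most $e^{-\omega}$.

*The part where $L<B+h(t)-\omega$.* Since $e^L=d\mathbb P_{m,t}/d\mathbb P_\star$, the contribution is at most

$$
e^{-\omega}\sum_tp(t)e^{h(t)}\sum_m\mathbb P_\star(G_{m,t})=e^{-\omega}\sum_s\mathbb P_\star(\tau=s)\sum_{s-d<t\le s}p(t)e^{h(t)}.
$$

For $s-d<t\le s$ we have $e^{-h(t)}\ge\mathbb P(s-d<\nu\le s)$. So the inner sum is at most one, and the contribution is at most $e^{-\omega}$.

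*The remaining part.* Its contribution is at most the average of $\Pi(u;-\Delta,-\omega)$ over codewords. Some codeword does at least as well as the average. ∎

### Converses of Theorems 1 and 4(a)

It suffices to consider codes of cost $K\le BF+O(\sqrt B)$ with $\mathbb P(\mathcal E)\le\varepsilon$. Their length is $O(B)$. Theorem 5(b) with $\omega=\log B$ gives compositions $Bu_B$ such that

$$
Bk(u_B)\le K,\qquad\Pi(Bu_B;-\Delta,-\omega)\ge1-\varepsilon-3/B.\tag{7}
$$

Every subsequence has a further subsequence along which $u_B\to u$ and $z_B\to z\in[-\infty,\infty]^2$. The limit $u$ is nonzero, because $L_{Bu_B}=O(B|u_B|)$ must reach $B-\omega$ with positive probability.

By (5), $\mathbb P(Z_u\le z)\ge1-\varepsilon$. In particular, neither coordinate of $z$ is $-\infty$. Hence $I(u)\ge a$, $D(u)\ge b$, and $k(u)\le F$, which means $u\in U$.

By (6), for each $\eta>0$ there is a finite $z'\le z+\eta\mathbf 1$ in $S(u)$. Eventually $z_B\ge z'-2\eta\mathbf 1$. The definition of $\Lambda$ now gives

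$$
\frac{K-BF}{\sqrt B}\ge\sqrt B\,\big(k(u_B)-F\big)\ge f(z_B)\ge\kappa-O(\eta).
$$

Let $\eta\to0$. No lower bound on $d$ was used. ∎

### Proof of the Logarithmic Remainder in Theorem 1

Here $(a,b)=(1,1+\beta)$, $\ell=B+O(\log B)$, and $h(\nu)=\beta B+O(\log B)$.

*Structure of $U$.* If $(0,\mu)\in\Lambda$, then $(1+\beta)\boldsymbol C(\beta)=1/\mu\ge\max_xD_x/k(x)$, contrary to (3). So $\lambda$ is bounded away from zero on $\Lambda$.

Fix $u^*\in U$. Put $q^*=q_{u^*}$ and $I_*(u)=\sum_xu_xD(Q_x\|q^*)$. For $(\lambda,\mu)\in\Lambda$, the nonnegative function $k-\lambda I-\mu D$ vanishes at $u^*$. Its one-sided partial derivatives there are nonnegative:
$$k(x)-\lambda D(Q_x\|q^*)-\mu D_x\ge0\quad\text{for all }x.$$
Thus $q^*$ is positive on every output reachable from $\mathcal X$. Since $I(u)=I_*(u)-|u|D(q_u\|q^*)$, we get

$$
k(u)-\lambda I(u)-\mu D(u)\ge\lambda|u|\,D(q_u\|q^*).\tag{8}
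$$

Consequently $U$ is the polytope

$$
\Big\{u\ge0:\ \sum_xu_xQ_x=|u|q^*,\ \ I_*(u)\ge a,\ \ D(u)\ge b,\ \ k(u)\le F\Big\}.\tag{9}
$$

Near $U$, the summands of $(i_u,L_u)$ are bounded, and $V(u)$ is Lipschitz and uniformly nonsingular. So Fact 2 applies with error $O(B^{-1/2})$. By Pinsker's inequality, the law of $Z_u$ is also Lipschitz in $u$ in total variation.

*A quantitative form of (6).* There is a constant $c$ such that, for $u\in U$ and small $\eta>0$,

$$
\mathbb P(Z_u\le z)\ge1-\varepsilon-\eta\quad\Longrightarrow\quad\mathbb P(Z_u\le z+c\eta\mathbf 1)\ge1-\varepsilon+\eta.\tag{10}
$$

Indeed, such $z$ are uniformly bounded below, so $\mathbb P(Z_u\le z+t_0\mathbf 1)\ge1-\varepsilon/2$ for a fixed $t_0$. The map $t\mapsto\log\mathbb P(Z_u\le z+t\mathbf 1)$ is concave, because Gaussian measures are log-concave [18]. Interpolating between $0$ and $t_0$ gives (10). It follows that $\inf_{S(u)}f$ is continuous on $U$, so the infimum over $u$ in (2) is attained.

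*Upper bound.* Let $u$ attain that infimum, and choose $z\in S(u)$ with $f(z)\le\kappa+B^{-1/2}$. Cap the coordinates of $z$ at a large multiple of $\sqrt{\log B}$. This does not increase $f(z)$, and it lowers $\mathbb P(Z_u\le z)$ by $O(B^{-1/2})$. Put $z'=z+c_1B^{-1/2}(\log B)\mathbf 1$.

Consider the linear program that minimizes $k(v)$ over $v\in\mathbb R^{\mathcal X}$ subject to
$$I_*(v)\ge z_1',\qquad D(v)\ge z_2'\ \text{ if }D(u)=b,\qquad v_x\ge0\ \text{ if }u_x=0.$$
Its dual maximizes $\lambda z_1'+\mu z_2'$ over $(\lambda,\mu)\ge0$ such that $\mu=0$ if $D(u)>b$, and $\lambda D(Q_x\|q^*)+\mu D_x\le k(x)$ with equality on the support of $u$. This feasible set is $\Lambda$, so the value is $f(z')$. By Fact 3, some solution has $\|v\|=O(\|z'\|)=O(\sqrt{\log B})$.

Set $u_B=u+v/\sqrt B$, which is nonnegative for large $B$, and round $Bu_B$ up. The cost is $BF+\kappa\sqrt B+O(\log B)$. Since $D(q_{u_B}\|q^*)=O(\log B/B)$, we have $z_B\ge z'-O(\log B/\sqrt B)\mathbf 1$. With $\omega=\log B$, Fact 2 gives

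$$
\Pi(Bu_B;\Delta,\Delta)\ge\mathbb P\Big(Z_u\le z+\big(c_1-O(1)\big)\frac{\log B}{\sqrt B}\mathbf 1\Big)-O\Big(\sqrt{\tfrac{\log B}{B}}\Big).
$$

For large $B$ the implied constants here do not depend on $c_1$. By (10), a large $c_1$ makes the right side at least $1-\varepsilon+B^{-1/2}$. Theorem 5(a) then supplies the code.

*Lower bound.* Take $u_B$ as in (7). The preceding converse shows that $u_B$ approaches $U$ and that $z_B$ is bounded below. Let $\xi=\|q_{u_B}-q^*\|_1$, which tends to zero.

The point $u_B$ violates the constraints in (9) by $O(\xi+B^{-1/2})$. By Fact 3, some $\bar u\in U$ lies within $O(\xi+B^{-1/2})$ of $u_B$. Then (7), Fact 2, and (10) give
$$z_B+O\big(\xi+\log B/\sqrt B\big)\mathbf 1\in S(\bar u).$$
Hence $f(z_B)\ge\kappa-O(\xi+\log B/\sqrt B)$. Apply (8) with the multiplier that attains $f(z_B)$, and then Pinsker's inequality. For some constant $c_2>0$,

$$
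K\ge BF+\sqrt Bf(z_B)+c_2B\xi^2\ge BF+\kappa\sqrt B-O(\log B)+\big[c_2B\xi^2-O(\sqrt B\,\xi)\big].
$$

The bracket is bounded below by a constant. ∎

### Proof of Theorem 2

*Achievability.* Choose an efficient $x$ with $v_x/D_x=W$. Let $u$ consist of $N$ copies of $x$ and $cN$ copies of $\star$, where $c$ is a fixed integer and $ND_x=T+O(\sqrt T)$.

We have $I(u)\ge ND(Q_x\|q_u)$, and $q_u\to Q_\star$ as $c\to\infty$. By lower semicontinuity of divergence, we can fix $c$ so that $I(u)\ge(1+\gamma/2)B$ for large $B$. Take $c_0$ large enough that $d\ge2n$.

Apply Lemma 1 with $\theta_0=(1+\gamma/4)B$, with $\theta(s)=\theta$ for $s<A+r$, and with $\theta(s)=\infty$ otherwise. Chebyshev's inequality gives $\mathbb P(i_u<\theta_0)=O(1/B)$, and the third term of (4) is exponentially small. Each residue class contains at most $A/r+2\le4A/d$ times with a finite threshold. Therefore

$$
\mathbb P(\mathcal E)\le\mathbb P(L_u<\theta)+16e^T\,\mathbb P_\star(L\ge\theta)+O(1/B).
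$$

If $v_x=0$, take $\theta=T+\log(32/\varepsilon)$ and $N=\lceil\theta/D_x\rceil$. The error probability is then at most $\varepsilon/2+o(1)$.

If $v_x>0$, take $\theta=T$. By Fact 2, $L_u$ lies in any given unit interval with probability $O(N^{-1/2})$. Summing over unit intervals, as in [10, Lemma 47],
$$\mathbb P_\star(L\ge T)=\mathbb E\big[e^{-L_u};L_u\ge T\big]=O(e^{-T}N^{-1/2}).$$
So $\mathbb P(\mathcal E)\le\Phi\big((T-ND_x)/\sqrt{Nv_x}\big)+O(N^{-1/2})$. This is at most $\varepsilon-N^{-1/2}$ for some $N$ with $ND_x=T+\zeta\sqrt{WT}+O(1)$.

In both cases the cost is $k_{\rm sync}ND_x$, as required.

*Converse.* We may assume that the cost is $K=O(B)$. The idea is to charge each false alarm against the later arrivals that it forfeits.

Put $\psi=(1-\varepsilon)/2$ and $\Gamma_t=\mathbb P_\star(\tau\ge t)$. Put $\Psi_m(\theta)=\mathbb P(L_u>\theta)$, where $u$ is the composition of $c^n(m)$. Under $\mathbb P_{m,t}$, the event $\{\tau\ge t\}$ has probability $\Gamma_t$ and is independent of the outputs from time $t$ on. Hence, for any $\theta_t$,

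$$
\mathbb P_{m,t}(G_{m,t})\le\Gamma_t\Psi_m(\theta_t)+e^{\theta_t}\,\mathbb P_\star(G_{m,t}).\tag{11}
$$

For $t\le A-d$, choose $e^{\theta_t}=\psi M(A-d+1-t)/d$. On the event $t\le\tau\le t+d-1$ we have $A-d+1-t\le A-\tau$. For a given $\tau$, this event holds for at most $d$ values of $t$. Thus

$$
\frac1M\sum_m\sum_{t\le A-d}e^{\theta_t}\,\mathbb P_\star(G_{m,t})\le\psi\,\mathbb E_\star(A-\tau)^+=\psi\sum_{t=1}^A(1-\Gamma_t).
$$

For $t>A-d$, use $\mathbb P_{m,t}(G_{m,t})\le\Gamma_t$ in place of (11). Correct decisions before the arrival contribute at most $1/M$, as before. Now sum over $t$, using
$$\Gamma_t\Psi_m+(1-\Gamma_t)\psi\le\max\{\psi,\Psi_m\},\qquad\Gamma_t+(1-\Gamma_t)\psi\le1.$$
We find a message $m$ for which

$$
2\psi\le\frac1M+\frac dA+\frac1A\sum_{j=1}^A\max\Big\{\psi,\ \Psi_m\Big(T+\log\frac{\psi j}A\Big)\Big\}.\tag{12}
$$

Let $u$ be its composition, and put $\varsigma^2=\sum_xu_xv_x=O(B)$. We claim that

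$$
D(u)-\zeta\varsigma\ge T-O(1).\tag{13}
$$

If $\varsigma>0$, Fact 2 and the Lipschitz continuity of $\Phi$ give
$$\Psi_m\Big(T+\log\frac{\psi j}A\Big)\le\Phi\Big(\frac{D(u)-T}\varsigma\Big)+\frac{O(1)+\log(A/j)}\varsigma.$$
Also $\frac1A\sum_j\log(A/j)\le1$, and $1/M+d/A\le1/\varsigma$ for large $B$. So (12) yields, for a constant $c'$,
$$2\psi-c'/\varsigma\le\max\big\{\psi,\ \Phi\big((D(u)-T)/\varsigma\big)\big\}.$$
If $\varsigma\ge\varsigma_0\triangleq2c'/\psi$, the left side is at least $3\psi/2$. Then (13) follows, because $\Phi^{-1}$ is Lipschitz on $[3\psi/2,2\psi]$.

If $\varsigma<\varsigma_0$, suppose that $T+\log(\psi^2/2)\ge D(u)+\varsigma_0/\sqrt\psi$. By Chebyshev's inequality, every term of the sum in (12) with $j\ge\psi A/2$ equals $\psi$. This gives $2\psi\le3\psi/2+o(1)$, a contradiction. So $D(u)\ge T-O(1)$, and (13) holds in this case too.

Finally, put $E=K/k_{\rm sync}$ and $g=E-D(u)\ge0$. The part of the budget $K$ that $u$ does not spend on efficient symbols is $O(g)$. So $\varsigma^2\ge WE-O(g)$ if $\zeta\ge0$, and $\varsigma^2\le WE+O(g)$ if $\zeta<0$. In either case,

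$$
D(u)-\zeta\varsigma\le E-\zeta\sqrt{WE}-g+O(\sqrt g)\le E-\zeta\sqrt{WE}+O(1).
$$

Together with (13), this gives $E\ge T+\zeta\sqrt{WT}-O(1)$. ∎

### Proof of Theorem 3

For achievability, restrict the input to $\{0,1\}$. The proof of Lemma 1 holds with densities in place of probabilities, and the summands of $i_u$ have finite variance. The construction for Theorem 2 therefore applies, with $D_1=1/N_0$ and $v_1=2/N_0$.

The derivation of (12) did not use finiteness of the alphabets. For any real codeword, $L$ is exactly Gaussian, with mean equal to the energy divided by $N_0$ and variance twice the mean. The rest of the converse thus applies with $k_{\rm sync}=N_0$ and $W=2$. ∎

### Proof of Theorem 4(b)

Let $z^*=\gamma'+\zeta\sqrt{(1+\gamma)W+w}$, and take $\omega=\log B$.

For achievability, fix $\eta>0$ and use the composition from the proof of Theorem 2, with
$$ND_x=(1+\gamma)B+(z^*+\eta)\sqrt B+O(1).$$
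The first event in $\Pi(u;\Delta,\Delta)$ has probability tending to one, since $\ell\le B$. By the central limit theorem, the second has limiting probability greater than $1-\varepsilon$. Apply Theorem 5(a) and let $\eta\to0$.

For the converse, we may assume $K\le k_{\rm sync}(1+\gamma)B+O(\sqrt B)$. Apply Theorem 5(b) and discard the event involving $i_u$, which removes the dependence on $n$. Let $Bu_B$ be the resulting composition with its $\star$'s deleted. Along subsequences, $u_B\to u$ and $\sqrt B(D(u_B)-1-\gamma)\to z\in[-\infty,\infty)$. The central limit theorem gives
$$z\ge\gamma'+\zeta\sqrt{\textstyle\sum_xu_xv_x+w}.$$
So $z$ is finite, and $D(u)=1+\gamma\ge k(u)/k_{\rm sync}$. Hence $u$ is supported on efficient symbols, which implies $z\ge z^*$. The claim follows from $K\ge k_{\rm sync}BD(u_B)$. ∎

### Proof of the Corollary

Put $R=C(\alpha)$ and $\beta=\alpha/R$. Fix $y\in\mathbb R$, and let $M=\lceil e^{nR-y\sqrt n}\rceil$. Then $h(\nu)=\beta B+\beta y\sqrt n+o(\sqrt n)$. This is the setting of Theorem 4(a), with $\gamma=\beta$, $\gamma'=\beta y/\sqrt R$, and $\delta=w=0$.

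By homogeneity, $F(1,1+\beta)=1/R$, the minimizers at $(1,1+\beta)$ form the set $U/R$, and the multipliers are unchanged. Using $V(u/R)=V(u)/R$ and $\lambda+\mu(1+\beta)=1/R$, the expansion in Theorem 4(a) becomes

$$
n+\sqrt n\,\inf_{u\in U}\ \inf_{z\in S(u)}\ \max_{(\lambda,\mu)\in\Lambda}\big[\lambda(z_1-y)+\mu(z_2-y)\big]+o(\sqrt n),
$$

where $S(u)$ refers to the centered Gaussian. Since $\lambda+\mu$ is bounded away from zero on $\Lambda$, the coefficient of $\sqrt n$ is positive for $y<y^*$ and negative for $y>y^*$.

If $y<y^*$, the converse, which needs no lower bound on $d$, excludes codes of length $n$ with $M$ or more messages. If $y>y^*$, the construction gives a code of length $n'<n\le d$. Pad its codewords to length $n$. The event that guarantees success in Lemma 1 involves only outputs up to time $\sigma+n'-1$, so the error bound still holds. ∎
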